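\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\sE{{\cal E}}
\def\sF{{\cal F}}
\def\sG{{\cal G}}
\def\sH{{\cal H}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\Lip{\mathrm{Lip}_c}
\def\dist{\mathrm{dist}}

\title{\Large\bf Boundary Harnack principle and Martin boundary at infinity for non-local Schr\"odinger operators with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a boundary Harnack principle in arbitrary open sets for $\phi(-\Delta)+V$, where $-\phi(-\Delta)$ generates a subordinate Brownian motion and no smallness is required of the negative part of $V$. For the fractional Laplacian of order $\alpha$ in $\R^d$, the constant is independent of $V$ when $d+\alpha<3$. In every dimension we find the exact integral test on the negative part of $V$ under which the Martin boundary at infinity of every open set reduces to a point. In particular, positive solutions in $\R^d$ are unique up to a constant factor for all bounded potentials if and only if $d+\alpha\le 3$. For jump kernels of homogeneity $-\theta$ with $\theta<3$, the uniform boundary Harnack principle holds on every proper metric space, with no volume or heat kernel assumptions.
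\end{abstract}

\section{Introduction and main results}

The boundary Harnack principle compares nonnegative harmonic functions that vanish on the same part of the boundary. Bogdan \cite{B} established it for the fractional Laplacian in Lipschitz domains, and Song and Wu \cite{SW} treated general open sets. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} showed that the constant can be chosen independently of the set, and that every unbounded open set has one Martin boundary point at infinity. For subordinate Brownian motions, Kim, Song and Vondra\v{c}ek \cite{KSV1} proved the boundary Harnack principle at infinity and obtained a single infinite Martin point for sets that are $\kappa$-fat at infinity. They removed the fatness condition in \cite{KSV2}. Results for wider classes of jump processes can be found in \cite{BKuK, JK, GK, CC, CW}.

This theory rests on estimates of exit times or Green functions of balls. A nonnegative potential can be added to the operator, see \cite{BKuK, JK}, but a large negative one destroys these estimates. The earlier results for signed potentials that we know of, such as \cite{BB, CS}, concern Kato class potentials in bounded domains, and their constants depend on the potential. Here we determine how negative a potential may be before the Martin boundary at infinity splits. In low dimensions it turns out that it may be arbitrary. Nothing of this kind is true for the Laplacian: positive solutions of $-\Delta u+u=0$ are already non-unique in every dimension. See \cite{Mu, P} for the local theory.

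Let us fix the setting. Let $\phi$ be a complete Bernstein function with the following global form of the scaling conditions of \cite{KSV1}.

\medskip\noindent
{\bf (H):} There are $0<\delta_1\le\delta_2<1$ and $a_0\ge1$ such that
$$
a_0^{-1}(R/r)^{\delta_1}\le \phi(R)/\phi(r)\le a_0(R/r)^{\delta_2},\qquad 0<r<R<\infty .
$$
The subordinate Brownian motion in $\R^d$, $d\ge 1$, with generator $-\phi(-\Delta)$ has a decreasing radial L\'evy density $j$, and $j(r)\asymp r^{-d}\phi(r^{-2})$ by \cite[Theorem 2.3(a)]{KSV1}. We do not assume transience.

Let $D\subset\R^d$ be open. A \emph{potential} is a function $V\in L^1_{loc}(D)$ which is bounded from below on bounded sets. Put
$$
\sH:=\phi(-\Delta)+V,\qquad B_r:=B(0,r),\qquad A_r:=\{x: r<|x|<6r\}.
$$
A \emph{solution in $B_R$} is a function $u$ on $\R^d$ such that $\sH u=0$ in $D\cap B_R$ and $u=0$ on $B_R\setminus D$, in the variational sense of Definition \ref{d:sol}. When $R=\infty$ we call $u$ an \emph{entire solution}. We write
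$$
j_r(y):=j(|y|\vee r),\qquad T_r(u):=\int u(y)j_r(y)\,dy .
$$
The potential will enter our estimates through one quantity. Define $\ell(r)\in(0,\infty]$ by $\phi(\ell(r)^{-2})=\|V^-\|_{L^\infty(D\cap A_r)}$, and let
\begin{equation}\label{e:K}
K(r):=1+\frac{1}{r^3j(r)}\int_{\ell(r)\wedge r}^r t^2j(t)\,dt .
\end{equation}
Note that \eqref{e:K} contains the \emph{one-dimensional} second moment of $j$, whatever $d$ is. The first main result is an approximate factorization of solutions.

\begin{thm}\label{t:bhp}
Assume {\bf (H)}. There is $C_1=C_1(d,\phi)\ge 1$ with the following property. For every open set $D$, every potential $V$ and every $r>0$ there is a function $s_r\ge0$ such that all nonnegative solutions $u$ in $B_{7r}$ satisfy
\begin{equation}\label{e:bhp}
C_1^{-1}s_r(x)T_r(u)\le u(x)\le C_1K(r)\,s_r(x)T_r(u),\qquad x\in D\cap B_r .
\end{equation}
Hence any two such solutions satisfy $u(x)v(y)\le C_1^4K(r)^2\,u(y)v(x)$ for $x,y\in D\cap B_r$.
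\end{thm}

If $V\ge0$, then $K\equiv1$, as in the known theory. For $\phi(\lambda)=\lambda^{\alpha/2}$, $0<\alpha<2$, we have
\begin{equation}\label{e:Psi}
K(r)\asymp\Psi\big(1\vee r^\alpha\|V^-\|_{L^\infty(D\cap A_r)}\big),\qquad
\Psi(w):=\begin{cases}1,& d+\alpha<3,\\ 1+\log w,& d+\alpha=3,\\ w^{(d+\alpha-3)/\alpha},& d+\alpha>3.\end{cases}
\end{equation}
Thus, \emph{if $d+\alpha<3$, the constant in the boundary Harnack principle depends on neither the set, nor the scale, nor the potential.}

We write $\sH\ge0$ if the quadratic form of $\sH$ is nonnegative on Lipschitz functions with compact support in $D$. If in addition $D$ is unbounded, the Green operators $G_R$ of $\sH$ in $D\cap B_R$ exist and increase to an operator $G$, which may be infinite (see Section 2). By duality, Theorem \ref{t:bhp} gives the following counterpart of \cite[Theorem 1.1]{KSV1}.

\begin{corollary}[Boundary Harnack Principle at Infinity]\label{c:inf}
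Assume {\bf (H)}. Let $D$ be unbounded and $\sH\ge0$. If $f\ge0$ is bounded and vanishes outside $D\cap B_r$, then
$$
C_1^{-1}\,Gj_r(x)\int fs_r\le Gf(x)\le C_1K(r)\,Gj_r(x)\int fs_r,\qquad x\in D\setminus B_{7r}.
$$
\end{corollary}

For unbounded $D$, consider sequences
\begin{equation}\label{e:seq}
u_n/T_1(u_n),\qquad u_n\ge0\ \text{ a nonzero solution in }B_{R_n},\quad R_n\to\infty .
\end{equation}
We define the \emph{Martin boundary at infinity} $\partial_M^\infty D$ to be the set of all their $L^2_{loc}$ limits. Green functions whose poles tend to infinity give such sequences, so all Martin kernels with pole at infinity are included, up to normalization. So are all nonzero nonnegative entire solutions. The definition also makes sense when there is no Green function. By Lemma \ref{l:pos}, $\partial_M^\infty D$ is empty unless $\sH\ge0$.

\begin{thm}\label{t:martin}
Assume {\bf (H)}. Let $D$ be unbounded, let $\sH\ge0$, and suppose that
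\begin{equation}\label{e:test}
\int_1^\infty\frac{dr}{rK(r)}=\infty .
\end{equation}
Then $\partial_M^\infty D$ consists of exactly one function $M_D$. It is positive in $D$, and every sequence \eqref{e:seq} converges to it. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $G1=\infty$ in $D$. Then $M_D$ is an entire solution, and every nonnegative entire solution is a multiple of $M_D$.
\item[(b)] $G1<\infty$ in $D$. Then $\sH M_D$ is a positive constant in $D$, and zero is the only entire solution, even among functions that change sign.
\end{itemize}
\end{thm}

For $V=0$, these alternatives correspond to infinity being accessible or inaccessible in the sense of \cite{BKK, KSV2}. For the fractional Laplacian, condition \eqref{e:test} cannot be weakened.

\begin{thm}\label{t:sharp}
Let $\phi(\lambda)=\lambda^{\alpha/2}$, $0<\alpha<2$, and let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing. Consider all unbounded open sets $D$ and all potentials with
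\begin{equation}\label{e:omega}
V(x)\ge-\omega(|x|)\,|x|^{-\alpha},\qquad |x|\ge1 .
\end{equation}
The set $\partial_M^\infty D$ has at most one point for all such $D$ and $V$ if and only if
\begin{equation}\label{e:test2}
\int_1^\infty\frac{dr}{r\,\Psi(\omega(r))}=\infty .
\end{equation}
If \eqref{e:test2} fails, then for every $N$ there are such $D$ and $V$ with $N$ linearly independent nonnegative entire solutions.
\end{thm}

For instance, if $d+\alpha>3$, then $\omega(r)=(\log(e+r))^\sigma$, $\sigma\geq 0$, is allowed precisely when $\sigma\le\alpha/(d+\alpha-3)$. For $\sqrt{-\Delta}$ in the plane, every polynomial lower bound on $V$ is allowed. For bounded potentials the answer is as follows.

\begin{corollary}\label{c:bounded}
For $\sH=(-\Delta)^{\alpha/2}+V$, $0<\alpha<2$, the following are equivalent:
\begin{itemize}
\item[(i)] $d+\alpha\le3$;
\item[(ii)] $\partial_M^\infty D$ has at most one point whenever $D$ is unbounded and $V$ is bounded from below;
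\item[(iii)] for $D=\R^d$ and every bounded $V$, any two positive entire solutions are proportional.
\end{itemize}
\end{corollary}

Taking $V$ constant, we see that for $d+\alpha\le 3$ positive generalized Dirichlet eigenfunctions are unique up to a factor in every unbounded open set.

The number $3$ arises as follows. A negative potential can confine the motion to a thin tube. Along the tube, the kernel $|x-y|^{-d-\alpha}$ drives a one-dimensional walk, and this walk has finite variance exactly when $d+\alpha>3$. In that case the walk can reach infinity without jumping to another tube. Our results say that no configuration is worse than a tube. Below the threshold, the Euclidean structure is not needed at all.

\begin{thm}\label{t:metric}
Let $(E,\rho)$ be a metric space whose closed balls are compact, let $m$ be a Radon measure on $E$, and let $0<\theta<3$. Let $J$ be a symmetric kernel with $a_0^{-1}\rho^{-\theta}\le J\le a_0\rho^{-\theta}$, such that $\int(1\wedge\rho(x,y)^2)J(x,y)\,m(dy)$ is bounded on bounded sets. Put
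$$
\sH u(x)={\rm p.v.}\int(u(x)-u(y))J(x,y)\,m(dy)+V(x)u(x).
$$
There is $C_2=C_2(\theta,a_0)$ such that for every open $D\subset E$, every potential $V$, every $o\in E$ and $r>0$, any two nonnegative solutions $u,v$ in $B(o,7r)$ that are bounded on $B(o,6r)$ satisfy
$$
u(x)v(y)\le C_2\,u(y)v(x),\qquad x,y\in D\cap B(o,r).
$$
Any two locally bounded nonnegative entire solutions are proportional. Both assertions fail for every $\theta>3$.
\end{thm}

The integrability condition on $J$ only serves to define the operator, and $C_2$ does not depend on it. With $D=E$, $V=0$ and $v=1$ we obtain the scale invariant Harnack inequality for such kernels without volume doubling, Poincar\'e or exit time assumptions; compare \cite{CKW, CC}.

The proofs are variational. The main step is Lemma \ref{l:flux}, which bounds the flux of a solution through an annulus by $L^1$ norms. It uses a cutoff function that depends on the solution and varies only at radii where the mass of the solution is not concentrated. Several tools are borrowed. Identity \eqref{e:gs} is the ground state representation, see \cite{FLS}. Removing a rank one part of the jump kernel is a version of Nummelin's splitting \cite{N}. Selecting good radii by a maximal function is in the spirit of Lipschitz truncation \cite{AF}. The form of \eqref{e:bhp} follows \cite{BKK, KSV1}, and the second example in Section 5 adapts the finite energy construction of harmonic functions on manifolds with several ends, see \cite{LT}.

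Section 2 contains the definitions and some preliminary facts. In Section 3 we prove Theorem \ref{t:bhp}, Corollary \ref{c:inf} and the positive part of Theorem \ref{t:metric}. Theorem \ref{t:martin} is proved in Section 4. The examples of Section 5 complete the remaining proofs.

Relations between functions, including those above, hold almost everywhere. The letter $c$ denotes a positive constant that may change from line to line. Unless stated otherwise, it depends only on $d$ and $\phi$, or on $\theta$ and $a_0$. We write $f_x$ for $f(x)$ in double integrals, and we omit the reference measure. By $\Lip(U)$ we denote the Lipschitz functions with compact support in $U$.

\section{Preliminaries}

Sections 2 and 3 treat two settings together.
\begin{itemize}
\item[(E)] $E=\R^d$ with Lebesgue measure, $\rho(x,y)=|x-y|$, $J(x,y)=j(|x-y|)$, and {\bf (H)} holds.
\item[(M)] The setting of Theorem \ref{t:metric}. Here $|x|:=\rho(o,x)$, $j(r):=r^{-\theta}$ and $\ell(r):=0$, so that $K(r)=1+1/(3-\theta)$.
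\end{itemize}
In both, $j$ is decreasing and $j(r)\le cj(2r)$. Hence $T_r\asymp T_{6r}$ on nonnegative functions, and
\begin{align}
J(x,y)&\ge c\,j_r(x)j_r(y)/j(r)\qquad\text{for all }x\ne y,\label{e:Jlow}\\
J(x,y)&\le c\,j_r(y)\qquad\text{if }|x|\le6r\text{ and }\rho(x,y)\ge r/4.\label{e:Jup}
\end{align}
In (E), condition {\bf (H)} also gives
\begin{equation}\label{e:jint}
\int(|z|^2\wedge r^2)j(|z|)\,dz\le cr^2\phi(r^{-2}),\qquad \sum_{k\ge0}2^krj(2^kr)\le crj(r).
\end{equation}
Since $j$ is a mixture of Gaussian kernels, $|j'(r)|\le cj(r/2)/r\le cj(r)/r$. Therefore
\begin{equation}\label{e:ratio}
\lim_{|y|\to\infty}j(|x-y|)/j(|y|)=1\qquad\text{locally uniformly in }x.
\end{equation}

Define
$$
\sE(f,g):=\frac12\iint(f_x-f_y)(g_x-g_y)J(x,y),\qquad Q(f,g):=\sE(f,g)+\int_DVfg,
$$
and write $\sE(f)=\sE(f,f)$, $Q(f)=Q(f,f)$. For bounded open $U\subset D$, let $\sF(U)\subset L^2$ be the closure of $\Lip(U)$ in the norm $(\sE(f)+\int(1+V^+)f^2)^{1/2}$. Approximation and weak compactness give the usual properties of this Hilbert space. It is stable under multiplication by bounded Lipschitz functions and under composition with Lipschitz maps that fix $0$. If $0\le f\le g$ with $g\in\sF(U)$ and $f\in\sF(U')$ for some $U'$, then $f\in\sF(U)$. In (E) we have $1+\phi(|\xi|^2)\ge c(1+|\xi|^2)^{\delta_1}$, so $\sF(U)$ is compactly embedded in $L^2$.

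We call $Q$ \emph{coercive} on a closed subspace of $\sF(U)$ if $Q(f)\ge\eps\|f\|_2^2$ there for some $\eps>0$. Since $V^-$ is bounded on $U$, the form $Q$ is then an equivalent inner product on that subspace.

\begin{defn}\label{d:sol}
Let $0<R\le\infty$. A function $u$ on $E$ is admissible in $B_R$ if $T_1(|u|)<\infty$ and $\eta u\in\sF(D\cap B_{R'})$ for all $R'<R$ and $\eta\in\Lip(B_{R'})$. It is a solution in $B_R$ if in addition $Q(u,\varphi)=0$ for all $\varphi\in\Lip(D\cap B_R)$.
\end{defn}

For admissible $u$ and $R'<R$, the integral $Q(u,\varphi)$ converges absolutely and is continuous in $\varphi\in\sF(D\cap B_{R'})$. To see this, split $u$ by a cutoff function equal to $1$ near $\overline{B_{R'}}$. Expanding the integrands gives two identities:
\begin{align}
Q(f,g)&=-\iint f_xg_yJ(x,y)\qquad\text{if }fg=0,\label{e:disj}\\
Q(\eta u)&=Q(u,\eta^2u)+\Gamma_u(\eta),\qquad \Gamma_u(\eta):=\frac12\iint u_xu_y(\eta_x-\eta_y)^2J(x,y).\label{e:gs}
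\end{align}
The potential does not appear in $\Gamma_u(\eta)$.

\begin{lemma}\label{l:comp}
Let $\sG$ be $\sF(D\cap B_R)$, or its subspace of functions vanishing on a given set, and let $Q$ be coercive on $\sG$. Suppose that $z\in\sG$, that $w\ge0$ is admissible in a larger ball, and that $Q(z,\varphi)\le Q(w,\varphi)$ for all nonnegative $\varphi\in\sG$. Then $z\le w$.
\end{lemma}
\begin{proof}
The function $\varphi=(z-w)^+\le z^+$ belongs to $\sG$. By \eqref{e:disj}, $Q(\varphi)\le Q(z-w,\varphi)\le0$.
\end{proof}

The form $Q$ may be degenerate, so we add a term of rank one. Given $r>0$, use \eqref{e:Jlow} to fix $c_0>0$ with $J(x,y)\ge c_0j_{6r}(x)j_{6r}(y)/j(6r)$, and put
$$
\wt Q(f,g):=Q(f,g)+c_0\,j(6r)^{-1}\,T_{6r}(f)T_{6r}(g).
$$
This is a form of the same type as $Q$, with kernel and potential
$$
\wt J(x,y)=J(x,y)-c_0\frac{j_{6r}(x)j_{6r}(y)}{j(6r)}\ge0,\qquad \wt V=V+c_0\frac{T_{6r}(1)}{j(6r)}\,j_{6r}.
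$$
So Lemma \ref{l:comp} applies to $\wt Q$ as well. Since $j_{6r}$ is constant on $B_{6r}$,
\begin{equation}\label{e:tilde}
\wt Q(u,\varphi)=Q(u,\varphi)+c_0T_{6r}(u)\int\varphi,\qquad\varphi\in\sF(D\cap B_{6r}).
\end{equation}

\begin{lemma}\label{l:pos}
Let $U=D\cap B_{6r}$. Suppose that $u\ge0$ is nonzero and admissible in $B_{7r}$, and that $Q(u,\varphi)\ge0$ for all nonnegative $\varphi\in\sF(U)$. In {\rm (M)}, suppose also that $u$ is bounded on $U$. Then $u>0$ in $U$, $Q\ge0$ on $\sF(U)$, and $\wt Q$ is coercive on $\sF(U)$.
\end{lemma}
\begin{proof}
Let $\varphi\in\Lip(U)$ and $\psi=\varphi^2/(u+\eps)\in\sF(U)$. We have Picone's inequality $(u_x-u_y)(\psi_x-\psi_y)\le(\varphi_x-\varphi_y)^2$. With \eqref{e:tilde} it yields
$$
c_0T_{6r}(u)\int\frac{\varphi^2}{u+\eps}\le\wt Q(u,\psi)\le\frac12\iint(\varphi_x-\varphi_y)^2\wt J+\int\wt V\varphi^2\frac{u}{u+\eps}.
$$
The right side stays bounded as $\eps\to0$. Hence $u>0$ in $U$ and $\wt Q(\varphi)\ge c_0T_{6r}(u)\int\varphi^2/u$. By Fatou's lemma this extends to $\varphi\in\sF(U)$. Coercivity follows from the boundedness of $u$ in (M), and from the compact embedding in (E). The same computation with $Q$ in place of $\wt Q$ gives $Q\ge0$.
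\end{proof}

In the rest of this section we work in (E). Suppose that $D$ is unbounded and $\sH\ge0$. Then $Q$ is coercive on $\sF(D\cap B_R)$ for every $R<\infty$. Otherwise compactness gives a nonzero $f$ with $Q(f)=0$, and we may take $f\ge0$ because $Q(|f|)\le Q(f)$. The Cauchy--Schwarz inequality then gives $Q(f,\varphi)=0$ for all $\varphi\in\Lip(D)$. This contradicts \eqref{e:disj} for a nonzero $\varphi\ge0$ supported outside $\overline{B_R}$.

For bounded $f$ we can therefore define $G_Rf\in\sF(D\cap B_R)$ by requiring $Q(G_Rf,\varphi)=\int f\varphi$ for all $\varphi\in\sF(D\cap B_R)$. The operator $G_R$ is symmetric. If $f\ge0$, then by Lemma \ref{l:comp} the function $G_Rf$ is nonnegative and increases with $R$. Its limit is $Gf$.

The next estimate is of a standard type. We include a proof because we need its product form.

\begin{lemma}\label{l:local}
Let $u\ge0$ be admissible in a ball containing $\overline{B(z,2\ell)}$. Suppose that $V\ge-\phi(\ell^{-2})$ on $D\cap B(z,2\ell)$ and that $Q(u,\zeta^2u)\le0$ for all Lipschitz $\zeta$ vanishing outside $B(z,2\ell)$. Then
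$$
\int_{B(z,\ell)}u^2\le\frac{c}{\phi(\ell^{-2})}\int_{B(z,2\ell)}u\ \int u(y)\,j(|y-z|\vee\ell)\,dy .
$$
\end{lemma}
\begin{proof}
Condition {\bf (H)} is invariant under rescaling, so we may assume that $z=0$ and $\ell=\phi(1)=1$. Put $I=\int_{B_2}u$ and $T=T_1(u)$, and note that $\int_{B_3}u\le cT$. Fix $q>2$ for which the Sobolev inequality $\|f\|_q^2\le c(\sE(f)+\|f\|_2^2)$ holds, and let $q'=q/(q-1)<2$. Choose $p$ with $2p\ge d+2$ and $pq'\le2p-2$. Let $\chi(x)=(2-|x|)^+\wedge1$ and $\zeta=\chi^p$. Then
$$
(\zeta_x-\zeta_y)^2\le c(\chi_x\chi_y)^{p-1}|x-y|^2+c|x-y|^{2p}.
$$
Use this bound for $|x-y|<1$, and the bound $(\zeta_x-\zeta_y)^2\le1$ otherwise. Since $\zeta$ vanishes outside $B_2$, we obtain $\Gamma_u(\zeta)\le c\int\chi^{2p-2}u^2+cIT$. The hypotheses give $\sE(u,\zeta^2u)\le\int\zeta^2u^2$. By \eqref{e:gs} for $\sE$ and by H\"older's inequality,
$$
\|\zeta u\|_q^2\le c\int\chi^{2p-2}u^2+cIT\le c\|\zeta u\|_q^{q'}I^{2-q'}+cIT .
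$$
Young's inequality now shows that $\|\zeta u\|_q^2\le cIT$, and the lemma follows.
\end{proof}

\section{Boundary Harnack principle}

Fix $r>0$. In this section we abbreviate $K=K(r)$, $A=A_r$, $U=D\cap B_{6r}$ and $T=T_r$, and we put $T'(u):=T(u\1_{\{|x|>r\}})$. We first construct the cutoff functions.

\begin{lemma}\label{l:cutoff}
Let $u\ge0$ be admissible in $B_{6r}$, with $Q(u,\zeta^2u)\le0$ for all $\zeta\in\Lip(A)$. For $a\in\{2,4\}$ there is a Lipschitz function $\eta:E\to[0,1]$, equal to $1$ on $B_{ar}$ and to $0$ outside $B_{(a+1)r}$, such that
\begin{equation}\label{e:cutoff}
\Gamma_u(\eta)\le c\,j(r)^{-1}\,T'(u)\big(KT'(u)+T(u)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $I=\int_Au$, so that $j(r)I\le cT'(u)$. Let $\mu$ be the image of the measure $\1_Au\,dm$ under $x\mapsto|x|$, and define the closed set
$$
F:=\big\{t\in[ar,(a+1)r]:\ \mu((t-\delta,t+\delta))\le12I\delta/r\ \text{ for all }\delta>0\big\}.
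$$
The Hardy--Littlewood maximal inequality on the line shows that $|F|\ge r/2$. Set
$$
\eta(x):=|F\cap[\,|x|,\infty)|\,/\,|F| .
$$
The Lipschitz constant of $\eta$ is at most $2/r$. If $\eta_x\ne\eta_y$, then $F$ contains a point between $|x|$ and $|y|$, and so $\dist(|x|,F)\le\rho(x,y)$. By the definition of $F$,
\begin{equation}\label{e:mass}
B(x,\delta)\subset A\quad\text{and}\quad\int_{B(x,\delta)}u\le24I\delta/r\qquad\text{whenever }\dist(|x|,F)<\delta\le r/4 .
\end{equation}
In (M) let $\ell=0$. In (E) let $\ell$ be the largest number $2^{-k}r$, $k\ge4$, that does not exceed $\ell(r)$. Let $\Sigma$ be the set of numbers $2^{-k}r\ge\ell$ with $k\ge2$. By the doubling property of $j$,
\begin{equation}\label{e:sum}
\sum_{\delta\in\Sigma}\delta^3j(\delta)\le cr^3j(r)K .
\end{equation}
We split the pairs with $\eta_x\ne\eta_y$ into three classes.

\emph{Pairs with $\rho(x,y)\ge r/4$.} By symmetry we may assume that $|x|\le|y|$. Then $|x|<5r$ and $|y|\ge2r$. By \eqref{e:Jup} these pairs contribute at most $cT'(u)\int_{B_{5r}}u\le cT'(u)T(u)/j(r)$ to $\Gamma_u(\eta)$.

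\emph{Pairs with $\ell\le\rho(x,y)<r/4$.} For $\delta\in\Sigma$ consider the pairs with $\delta/2\le\rho(x,y)<\delta$. Integrate first in $y$, using \eqref{e:mass}, and then in $x\in A$. The result is at most $c(\delta/r)^2j(\delta)I^2\delta/r$. By \eqref{e:sum} the total is at most $cKj(r)I^2$.

\emph{Pairs with $\rho(x,y)<\ell$.} These occur only in (E). Both points lie in $Z:=\{x:\dist(|x|,F)<\ell\}$. By \eqref{e:jint} and $2u_xu_y\le u_x^2+u_y^2$, the contribution is at most $c(\ell/r)^2\phi(\ell^{-2})\int_Zu^2$. For $z\in Z$, it follows from \eqref{e:mass}, \eqref{e:Jup} and \eqref{e:jint} that
$$
\int u(y)j(|y-z|\vee\ell)\,dy\le c\sum_{\delta\in\Sigma}j(\delta)I\delta/r+cT(u)\le c\,\ell j(\ell)I/r+cT(u).
$$
Cover $Z$ by balls of radius $\ell$ centered in $Z$ whose doubles have bounded overlap. The closures of these doubles lie in $A$, where $V\ge-\phi(\ell^{-2})$. Applying Lemma \ref{l:local} to each ball and summing, we bound the contribution of the third class by
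$$
c(\ell/r)^2I\big(\ell j(\ell)I/r+T(u)\big)\le cKj(r)I^2+cIT(u).
$$
The three bounds add up to \eqref{e:cutoff}.
\end{proof}

\begin{lemma}\label{l:flux}
Suppose that $Q\ge0$ on $\sF(U)$. Let $u\ge0$ be admissible in $B_{7r}$ and let $0\le g\in\sF(U)$. Assume that
\begin{itemize}
\item[(i)] $Q(u,\zeta u)\le0$ and $Q(u,\zeta g)\le0$ for all nonnegative $\zeta\in\Lip(B_{6r})$;
\item[(ii)] $Q(g,\zeta g)\le0$ for all bounded Lipschitz $\zeta\ge0$ that vanish on $B_r$.
\end{itemize}
Then there is $\eta\in\Lip(B_{6r})$, with $0\le\eta\le1$ and $\eta=1$ on $B_{4r}$, such that
$$
Q(g,\eta u)\le c\,T(u)\Big(K\int_Ag+\int g\Big).
$$
\end{lemma}
\begin{proof}
Let $\eta$ be the cutoff of Lemma \ref{l:cutoff} for $u$ and $a=4$, and let $\xi$ be the one for $g$ and $a=2$. Since $g$ vanishes outside $B_{6r}$, we have $T'(g)\le j(r)\int_Ag$ and $T(g)\le j(r)\int g$. By \eqref{e:gs}, (i), (ii) and \eqref{e:cutoff},
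$$
Q(\eta u)\le\Gamma_u(\eta)\le\frac{cKT(u)^2}{j(r)},\qquad
Q((1-\xi)g)\le\Gamma_g(\xi)\le cj(r)\int_Ag\ \Big(K\int_Ag+\int g\Big).
$$
Now write
$$
Q(g,\eta u)=Q((1-\xi)g,\eta u)+Q(u,\xi g)-Q(\xi g,(1-\eta)u).
$$
As $Q\ge0$ on $\sF(U)$, the Cauchy--Schwarz inequality bounds the first term by $cT(u)(K\int_Ag+\int g)$. The second term is nonpositive by (i). In the third term, $\xi g$ vanishes outside $B_{3r}$ and $(1-\eta)u$ vanishes in $B_{4r}$. By \eqref{e:disj} and \eqref{e:Jup} it contributes at most $cT(u)\int g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:bhp}]
The argument is valid in both settings, provided that in (M) the solutions are bounded on $U$. If there is no nonzero nonnegative solution in $B_{7r}$, take $s_r=0$. Otherwise Lemma \ref{l:pos} shows that $Q\ge0$ and that $\wt Q$ is coercive on $\sF(U)$. For bounded $f$, let $\wt Gf\in\sF(U)$ be defined by $\wt Q(\wt Gf,\varphi)=\int f\varphi$, $\varphi\in\sF(U)$. By Lemma \ref{l:comp}, $\wt G$ preserves positivity. Put $s_r:=\wt G1$.

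Let $u\ge0$ be a solution in $B_{7r}$. By \eqref{e:tilde}, $\wt Q(u,\varphi)=c_0T_{6r}(u)\int\varphi$ for $\varphi\in\sF(U)$. Lemma \ref{l:comp} gives $u\ge c_0T_{6r}(u)s_r$, which is the lower bound.

For the upper bound, let $f\ge0$ be bounded and vanish outside $D\cap B_r$, and put $g=\wt Gf$. By \eqref{e:tilde},
$$
Q(g,\varphi)=\int f\varphi-c_0j(6r)\int g\int\varphi,\qquad\varphi\in\sF(U).
$$
Thus $u$ and $g$ satisfy the hypotheses of Lemma \ref{l:flux}. Taking $\varphi=\eta u$, we get
$$
\int fu=Q(g,\eta u)+c_0j(6r)\int g\int\eta u\le cK\,T(u)\int g=cK\,T(u)\int fs_r .
$$
The last step uses the symmetry of $\wt G$. Since $f$ is arbitrary, $u\le cKT(u)s_r$ in $D\cap B_r$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:inf}]
Let $R>7r$, and let $k\ge0$ be bounded and vanish on $B_{7r}$. Then $G_Rk$ is a nonnegative solution in $B_{7r}$. By symmetry, $\int fG_Rk=\int kG_Rf$ and $T(G_Rk)=\int kG_Rj_r$. Apply \eqref{e:bhp} to $G_Rk$ and integrate against $f$. As $k$ is arbitrary, this proves the claim for $G_R$. Now let $R\to\infty$.
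\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:metric} for $\theta<3$]
The first assertion follows from \eqref{e:bhp}, since $K$ is a constant. Let $u,v\ge0$ be nonzero locally bounded entire solutions. By Lemma \ref{l:pos} they are positive in $D$. Put $\kappa=\operatorname{ess\,inf}_Du/v$. Then $w=u-\kappa v$ is a nonnegative entire solution, and
$$
\operatorname*{ess\,sup}_{D\cap B_r}\,w/v\le C_2\operatorname*{ess\,inf}_{D\cap B_r}\,w/v\longrightarrow0\qquad\text{as }r\to\infty .
$$
Hence $w=0$.
\end{proof}

\section{The Martin boundary at infinity}

From now on we work in (E). In this section $D$ is unbounded and $\sH\ge0$. Let ${\cal C}$ be the cone of nonnegative functions $u$, admissible in $\R^d$, for which there is a constant $b(u)\ge0$ with
$$
Q(u,\varphi)=b(u)\int\varphi,\qquad\varphi\in\Lip(D).
$$
By Lemma \ref{l:pos}, nonzero elements of ${\cal C}$ are positive in $D$. The constant $b(u)$ records the mass that escapes to infinity, as the next lemma shows.

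\begin{lemma}\label{l:compact}
Let $u_n\ge0$ be solutions in $B_{R_n}$, where $R_n\to\infty$ and $\sup_nT_1(u_n)<\infty$. Then along a subsequence $u_n$ converges in $L^2_{loc}$ to some $u\in{\cal C}$, and $b(u)=\lim_nT_1(u_n)-T_1(u)$.
\end{lemma}
\begin{proof}
Lemma \ref{l:local} with small $\ell$ shows that $(u_n)$ is eventually bounded in $L^2$ on each bounded set. Hence, for $\chi\in\Lip(B_R)$, the sequence $Q(\chi u_n)=\Gamma_{u_n}(\chi)$ is eventually bounded, and so is $\chi u_n$ in $\sF(D\cap B_R)$. By the compact embedding and a diagonal argument, we may assume that $u_n\to u$ in $L^2_{loc}$, that $\chi u_n\to\chi u$ weakly in $\sF(D\cap B_R)$ for all such $\chi$ and $R$, and that $T_1(u_n)$ converges. By Fatou's lemma, $b:=\lim_nT_1(u_n)-T_1(u)\ge0$.

Let $\varphi\in\Lip(D)$, and let $\chi\in\Lip(\R^d)$ equal $1$ near the support of $\varphi$. Put $\Phi(y)=(1-\chi(y))\int\varphi(x)J(x,y)\,dx$. By \eqref{e:ratio}, the function $\Phi/j_1$ is bounded and tends to $\int\varphi$ at infinity. Therefore, for large $n$,
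$$
0=Q(\chi u_n,\varphi)-\int\Phi u_n\longrightarrow Q(\chi u,\varphi)-\int\Phi u-b\int\varphi=Q(u,\varphi)-b\int\varphi .\qedhere
$$
\end{proof}

For a function $q\ge0$, let $\sG_R^q$ consist of the elements of $\sF(D\cap B_R)$ that vanish on $\{q=0\}$. Define the symmetric operator $G_R^q$ in the same way as $G_R$, with $\sG^q_R$ in place of $\sF(D\cap B_R)$. By Lemma \ref{l:comp}, for bounded $f\ge0$ we have $0\le G^q_Rf\le G_Rf$, and $G^q_Rf$ increases with $R$. Denote the limit by $G^qf$.

\begin{lemma}\label{l:key}
Let $v$ be an entire solution and $q=v^+$. Let $\tau$ be a bounded positive function such that $G^q\tau<\infty$ on a subset of $\{q>0\}$ of positive measure. Then for every $c_1>0$ the set
$$
S:=\{r\ge1:\ T_r(q)\le c_1\tau\ \text{ on }B_{6r}\}
$$
satisfies $\int_S(rK(r))^{-1}dr<\infty$.
\end{lemma}
\begin{proof}
Let $f$ be the indicator of a bounded subset of $\{q>0\}$ of positive measure on which $G^q\tau$ is bounded. Put $g=G^qf$. By symmetry, $\int g\tau=\int fG^q\tau<\infty$.

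For nonnegative $\varphi\in\sG^q_{6r}$, \eqref{e:disj} gives $Q(q,\varphi)=Q(v^-,\varphi)\le0$. So, when $r$ is large enough that $f$ vanishes outside $B_r$, Lemma \ref{l:flux} applies to $q$ and $G^q_{6r}f\le g$. Since $\eta q\in\sG^q_{6r}$, we obtain
\begin{equation}\label{e:key}
0<\int fq=Q(G^q_{6r}f,\eta q)\le cK(r)T_r(q)\int_{A_r}g+cT_r(q)\int_{B_{6r}}g .
\end{equation}
We have $T_r(q)\to0$ as $r\to\infty$, and $T_r(q)\1_{B_{6r}}g\le c_1g\tau$ for $r\in S$. By dominated convergence, the last term in \eqref{e:key} tends to zero along $S$. Hence for all large $r\in S$,
$$
K(r)^{-1}\le c'\int_{A_r}g\tau,
$$
with $c'$ independent of $r$. It remains to note that $\int_1^\infty\big(\int_{A_r}g\tau\big)\,dr/r\le(\log6)\int g\tau$.
\end{proof}

\begin{lemma}\label{l:cone}
Assume \eqref{e:test}. If $b(u)>0$ for some $u\in{\cal C}$, then $G1<\infty$ in $D$ and zero is the only entire solution. In all cases, any two elements of ${\cal C}$ are proportional.
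\end{lemma}
\begin{proof}
Suppose that $b(u)>0$. Lemma \ref{l:comp} gives $G1\le u/b(u)<\infty$. If $v$ were an entire solution with $v^+\ne0$, we could apply Lemma \ref{l:key} with $\tau=1$. The set $S$ would contain all large $r$, contradicting \eqref{e:test}. The same holds for $-v$, so $v=0$. For any $w\in{\cal C}$, the function $w-(b(w)/b(u))u$ is an entire solution, and hence it vanishes.

It remains to exclude two nonproportional entire solutions $u,v\ge0$. After multiplying $v$ by a constant, we may assume that $p=(u-v)^+$ and $q=(v-u)^+$ are both nonzero. Put $\tau(x)=T_{|x|\vee1}(p)$. By \eqref{e:Jlow}, $\int J(x,y)p(y)\,dy\ge c\tau(x)$. Since $u\wedge v=u-p$, it follows from \eqref{e:disj} that
$$
Q(u\wedge v,\varphi)=\iint\varphi_xp_yJ(x,y)\ge c\int\tau\varphi,\qquad0\le\varphi\in\sG^q_R .
$$
By Lemma \ref{l:comp}, $cG^q\tau\le u\wedge v<\infty$. If $r\ge1$ and $T_r(q)\le T_r(p)$, then $T_r(q)\le cT_{6r}(p)\le c\tau$ on $B_{6r}$. So by Lemma \ref{l:key} the function $(rK(r))^{-1}$ is integrable over $\{r\ge1:T_r(q)\le T_r(p)\}$. Exchanging $u$ and $v$, we see that it is also integrable over the complementary set. This contradicts \eqref{e:test}.
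\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:martin}]
Sequences of the form \eqref{e:seq} exist: take $u_n=G_{R}f$ with a nonzero bounded $f\ge0$ supported in $D\setminus B_n$ and with $R$ large. By Lemma \ref{l:compact}, every subsequence of such a sequence has a limit point $u\in{\cal C}$ with $T_1(u)+b(u)=1$. The function $u$ is nonzero because $b(0)=0$. By Lemma \ref{l:cone}, only one element of ${\cal C}$ has this normalization. Call it $M_D$. Every sequence \eqref{e:seq} then converges to $M_D$, and $M_D>0$ in $D$.

If $b(M_D)>0$, Lemma \ref{l:cone} gives (b). If $b(M_D)=0$, then $M_D$ is an entire solution, and every nonnegative entire solution is a multiple of it. Apply Lemma \ref{l:key} with $q=M_D$ and $\tau=1$. Here $G^q=G$, so \eqref{e:test} forces $G1=\infty$ in $D$. This is (a).
\end{proof}

\section{Operators with several Martin points at infinity}

In this section $L=(-\Delta)^{\alpha/2}$ and $\theta=d+\alpha\ge3$, so that $d\ge2$. Fix distinct unit vectors $e_1,\dots,e_N$. Constants may now depend on these vectors as well.

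In both examples we start with a function $h\in C^2(\R^d)$ such that $T_1(h)<\infty$, $h>0$ on $D$ and $h=0$ elsewhere, and we define $V:=-Lh/h$ on $D$. We will check that $V$ is a potential and that $h$ is an entire solution. Then $\sH\ge0$ by Lemma \ref{l:pos}.

Write $h(I)=\int_Ih$ and $\langle\varphi\rangle_I=\int_I\varphi/h(I)$. For $\varphi\in\Lip(D)$, \eqref{e:gs} gives $Q(\varphi)=\Gamma_h(\varphi/h)$. By Jensen's inequality, disjoint bounded sets $I_k\subset D$ therefore satisfy
\begin{equation}\label{e:jensen}
Q(\varphi)\ge c\sum_{k<k'}\frac{h(I_k)h(I_{k'})}{{\rm diam}(I_k\cup I_{k'})^{\theta}}\big(\langle\varphi\rangle_{I_k}-\langle\varphi\rangle_{I_{k'}}\big)^2 .
\end{equation}
By approximation this holds for all $\varphi\in\sF(D\cap B_R)$.

Solutions will be produced as follows. Let $w$ be admissible in $\R^d$ with $0\le w\le h$, and define $z_R\in\sF(D\cap B_R)$ by
\begin{equation}\label{e:proj}
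Q(z_R,\varphi)=Q(w,\varphi),\qquad\varphi\in\sF(D\cap B_R).
\end{equation}
Lemma \ref{l:comp}, applied to the pairs $(z_R,w)$ and $(-z_R,h-w)$, gives $0\le w-z_R\le h$. The function $w-z_R$ is a solution in $B_R$. By Lemma \ref{l:compact} and dominated convergence, it converges along a subsequence of $R=2^k$ to an entire solution $u$ with $0\le u\le h$. We call $u$ a \emph{solution generated by $w$}.

We also need a one-dimensional inequality. Put $\sigma(P):=\sum_{1\le i\le P}i^{2-\theta}$.

\begin{lemma}\label{l:chain}
For real numbers $b_1,\dots,b_P$,
$$
\sigma(P)\max_{k,k'}(b_k-b_{k'})^2\le cP\sum_{k<k'}(k'-k)^{-\theta}(b_k-b_{k'})^2 .
$$
\end{lemma}
\begin{proof}
Denote the maximum by $X$, and let $Y_i=\sum_k(b_{k+i}-b_k)^2$. For $i\le\sqrt P$, some residue class modulo $i$ contributes at most $Y_i/i$ to $Y_i$. Join two indices by unit steps to this class, and by steps of length $i$ within it. The Cauchy--Schwarz inequality gives $X\le8iY_1+2PY_i/i^2$. Multiply by $i^{2-\theta}$ and sum over $i\le\sqrt P$. Since $\theta\ge3$, we get $\sigma(\sqrt P)X\le10P\sum_ii^{-\theta}Y_i$, and also $\sigma(P)\le c\,\sigma(\sqrt P)$.
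\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sharp}]
By \eqref{e:Psi}, condition \eqref{e:omega} implies $K(r)\le c\Psi(\omega(6r))$ for $r\ge1$. Hence \eqref{e:test2} is sufficient by Theorem \ref{t:martin}. Suppose that it fails. Then $\theta\ge3$ and $\omega(r)\to\infty$.

\emph{Step 1: the set and the potential.} Fix a small $\eps>0$, and consider $n\ge n_0$ with $n_0$ large. No constant below depends on $n_0$. Let $P_n\ge2$ be the largest power of two not exceeding $\eps\,\omega(2^n)^{1/\alpha}$. Put
$$
\ell_n=2^n/P_n,\qquad K_n=P_n^{\theta-3}\sigma(P_n),\qquad\mu_n=2^{3n\theta/4},\qquad\tau_n=\mu_n2^{-n\theta},\qquad\Lambda_n=\mu_n\tau_nK_n .
$$
The sequences $P_n$ and $K_n$ are nondecreasing. Since $K_n\asymp\Psi(\omega(2^n))$, we have $\sum1/K_n<\infty$.

Divide $[2^n,2^{n+1}]$ into $P_n$ intervals of length $\ell_n$. For each midpoint $t$ and each $i$ take the ball $B(te_i,\ell_n/4)$. For fixed $i$ and $n$, these balls form \emph{block $n$ of ray $i$}. Let $D$ be the union of all the balls.

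Let $\psi(x)=((1-|x|^2)^+)^3$. The function $L\psi$ is continuous and is negative on the unit sphere, so $L\psi\le c\psi$ on $B_1$. On each ball $B$ of block $n$, let $h$ be the translated and dilated copy of $\psi$, multiplied by a constant so that $h(B)=\mu_n/P_n$. Then $T_1(h)\le c\sum\tau_n<\infty$. The other balls contribute a negative term to $Lh$ on $B$, and so
$$
V\ge-c\ell_n^{-\alpha}\ge-c\eps^\alpha\omega(2^n)2^{-n\alpha}\qquad\text{on }B .
$$
This gives \eqref{e:omega} for small $\eps$. Since $Vh$ is bounded on $B$, the functions $(h-\delta)^+\1_B$ converge to $h\1_B$ in $\sF(B)$ as $\delta\to0$. Thus $h$ is an entire solution.

Let $x$ lie in a ball $B$ of block $n$. Consider the integral $\int J(x,y)h(y)\,dy$. The other rays, and the blocks $k$ with $|k-n|\ge2$, contribute at most
\begin{equation}\label{e:far}
c\sum_k\mu_k2^{-\theta(n\vee k)}\le c\tau_n\le c\ell_n^{-\theta}h(B).
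\end{equation}
Each remaining ball other than $B$ has mass at most $c\mu_n2^{-n}$ times the length of its interval. So these balls contribute at most $c\mu_n2^{-n}\int_{\ell_n/2}^\infty t^{-\theta}dt$. Altogether,
\begin{equation}\label{e:out}
\int_{B^c}J(x,y)h(y)\,dy\le c\ell_n^{-\theta}h(B),\qquad x\in B .
\end{equation}

\emph{Step 2: averages over balls.} Let $R$ be a power of two and $\varphi\in\sF(D\cap B_R)$. Apply \eqref{e:jensen} and Lemma \ref{l:chain} to the balls of block $n$ of one ray. Their averages of $\varphi$ differ from one another by at most $c(Q(\varphi)/\Lambda_n)^{1/2}$.

Next, group the balls of blocks $n$ and $n+1$ into $3P_n/2$ consecutive cells of radial length $2\ell_n$. Each cell has mass comparable to $\mu_n/P_n$. The same argument shows that the averages over these cells, and therefore those over the two blocks, differ by at most $c(Q(\varphi)/\Lambda_n)^{1/2}$. Now $\varphi$ has bounded support and $\Lambda_{n+1}\ge2^{\theta/2}\Lambda_n$. Summing along the ray, we find a constant $c_2$ such that
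\begin{equation}\label{e:avg}
\langle\varphi\rangle_B^2\le c_2Q(\varphi)/\Lambda_n\qquad\text{for every ball $B$ of block }n .
\end{equation}

\emph{Step 3: the Green operator.} Let $f\ge0$ be bounded with $\int fh=1$, and let $g=G_Rf$. We claim that
\begin{equation}\label{e:green}
\langle g\rangle_B\le c/\Lambda_n\qquad\text{for every ball $B$ of block }n .
\end{equation}
We may assume that $B\subset B_R$. Put $t=2c_2/\Lambda_n$ and $g_t=g\wedge th=th-(th-g)^+$. Since $h$ is a solution, \eqref{e:disj} gives
$$
Q(g-g_t,g_t)=-Q\big((g-th)^+,(th-g)^+\big)\ge0 .
$$
Hence $Q(g_t)\le Q(g,g_t)=\int fg_t\le t$, and by \eqref{e:avg}, $\langle g_t\rangle_B<t$. It follows that $\varphi:=(th-g)^+\1_B\in\sF(D\cap B_R)$ is nonzero.

Write $th-g=\varphi+\varrho$. Then $\varphi\varrho=0$, $\varrho=-(g-th)^+$ on $B$, and $\varrho\le th$ outside $B$. Since $Q(th-g,\varphi)\le0\le Q(\varphi)$, \eqref{e:disj} yields $\iint\varphi_x\varrho_yJ(x,y)\ge0$. Using $J\ge c\ell_n^{-\theta}$ on $B\times B$ together with \eqref{e:out}, we obtain
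$$
\ell_n^{-\theta}\int\varphi\int_B(g-th)^+\le c\,t\,\ell_n^{-\theta}h(B)\int\varphi .
$$
Dividing by $\int\varphi$ proves \eqref{e:green}.

\emph{Step 4: the solutions.} Let $h_i$ be the restriction of $h$ to ray $i$, and let $u_i$ be a solution generated by $h_i$. By \eqref{e:disj}, $Q(h_i,\varphi)=\int f_i\varphi$, where $f_i(x)=\int J(x,y)(h-h_i)(y)\,dy$ on ray $i$ and $f_i(x)=-\int J(x,y)h_i(y)\,dy$ on the other rays. By \eqref{e:far}, $|f_i|\le c\tau_n$ on block $n$. The function in \eqref{e:proj} is $z_R=G_Rf_i$. For any of our balls $B'$, apply \eqref{e:green} with $f=\1_{B'}/h(B')$:
$$
|\langle z_R\rangle_{B'}|\le\int|f_i|\,G_Rf\le c\sum_{n\ge n_0}\frac{\tau_n\mu_n}{\Lambda_n}=c\sum_{n\ge n_0}\frac1{K_n}.
$$
Choose one ball $B^k$ on each ray $k$. For large $n_0$ the matrix $(\langle u_i\rangle_{B^k})_{i,k}$ is as close to the identity as we wish. Hence $u_1,\dots,u_N$ are linearly independent.
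\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:bounded}]
If $d+\alpha\le3$, then $\omega(r)=1+ar^\alpha$ satisfies \eqref{e:test2} for every $a>0$. So (i) implies (ii), which clearly implies (iii). We now assume that $\theta>3$ and construct a bounded potential on $D=\R^d$ with $N$ linearly independent positive solutions.

Let $\psi(x)=(1+|x|^2)^{-\theta/2}$. Splitting the integral that defines $L\psi(x)$ at $|y-x|=(1+|x|)/2$, we see that $|L\psi|\le c\psi$. Fix $\gamma$ with $1<2\gamma<\theta-2$, and put
$$
h(x)=\sum_{i=1}^N\sum_{k\ge1}k^\gamma\psi(x-ke_i).
$$
The series converges in $C^2_{loc}$, $T_1(h)<\infty$ and $|Lh|\le ch$. Thus $V$ is bounded and $h$ is an entire solution. For $R\ge1$ we have $h(B_{2R})\le cR^{\gamma+1}$. Also, $h\le cR^{\gamma+1-\theta}$ at points whose distance from all the rays is comparable to $R$.

Choose open circular cones $W_k$ around the rays whose closures meet only at the origin. Let $\eta_i:\R^d\to[0,1]$ be Lipschitz, homogeneous of degree zero outside $B_1$, and equal to $\delta_{ik}$ on $W_k\setminus B_1$. We claim that $\Gamma_h(\eta_i)<\infty$. Consider the pairs with $R\le|x|\vee|y|<2R$, where $R\ge2$, and fix a small $\eps>0$. Those with $|x-y|\ge\eps R$ contribute at most $cR^{2\gamma+2-\theta}$. If $|x-y|<\eps R$ and $\eta_i(x)\ne\eta_i(y)$, then both points are at distance comparable to $R$ from all the rays. These pairs contribute at most $cR^{2(\gamma+1-\theta)+d-\alpha}\le cR^{2\gamma+2-\theta}$. Summing over dyadic $R$ proves the claim.

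Let $u_i$ be a solution generated by $w=\eta_ih$. The bilinear version of \eqref{e:gs} gives
\begin{equation}\label{e:bil}
Q(\eta h,\varphi)=\frac12\iint h_xh_y(\eta_x-\eta_y)\Big(\frac{\varphi_x}{h_x}-\frac{\varphi_y}{h_y}\Big)J(x,y),\qquad\varphi\in\Lip(\R^d),
\end{equation}
whenever $\eta h$ is admissible. Hence $Q(w,\varphi)^2\le\Gamma_h(\eta_i)Q(\varphi)$, and the functions in \eqref{e:proj} satisfy $Q(z_R)\le\Gamma_h(\eta_i)$. For fixed $k$, the balls $I_n=B(ne_k,1/2)$ have $h(I_n)\ge cn^\gamma$. Applying \eqref{e:jensen} to consecutive balls, we get
$$
\langle z_R\rangle_{I_n}^2\le c\,\Gamma_h(\eta_i)\sum_{n'\ge n}(n')^{-2\gamma}.
$$
The right side does not depend on $R$ and tends to zero as $n\to\infty$. So $\langle u_i\rangle_{I_n}\to\delta_{ik}$, and $u_1,\dots,u_N$ are linearly independent. They are positive by Lemma \ref{l:pos}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:metric} for $\theta>3$]
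Write $\theta=d+\alpha$ with $d\ge2$ and $0<\alpha<2$, and take $h$ and $u_1$ from the previous proof with $N=2$. Let $E=D=\R^d$, $m(dx)=h(x)\,dx$, $J(x,y)=|x-y|^{-\theta}$ and $V=0$. By \eqref{e:bil}, the function $u_1/h$ is an entire solution for these data. It is bounded, positive and nonconstant, while the constant $1$ is also an entire solution. So the second assertion of the theorem fails. As shown in Section 3, the first assertion implies the second, so it fails too.
\end{proof}

\end{document}
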